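# Every Lindblad semigroup has a decouplable dilation with a normal environment state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgarth, Facchi and Hillier proved that every analytic curve of finite-dimensional quantum channels has an autonomous unitary dilation that can be dynamically decoupled. Their environment state is singular, and their error bound for $n$ pulses in a fixed time is $O(n^{-1/2})$. We show that for every Lindblad semigroup the environment state can be an ordinary unit vector, with error $O(n^{-1}\log n)$. For dissipative semigroups our bound depends only on the cycle time and is uniform in the total time. Allowing singular states, we also replace analyticity by absolute continuity.

## 1. Introduction

### 1.1 Setting

Let $\mathcal S=\mathbb C^d$. A *curve* is a continuous family $(\Phi_t)_{t\ge0}$ of completely positive trace-preserving maps on $M_d$ with $\Phi_0=\mathrm{id}$. An *autonomous dilation* consists of a separable Hilbert space $\mathcal E$, a self-adjoint operator $H$ on $\mathcal S\otimes\mathcal E$, and a state $\omega$ on $B(\mathcal E)$ such that
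$$\operatorname{tr}\big(X\Phi_t(\rho)\big)=(\rho\otimes\omega)\big(e^{itH}(X\otimes1)e^{-itH}\big)$$
for all $X\in M_d$, all density matrices $\rho$ and all $t\ge0$. It is *normal* if $\omega$ is given by a density operator.

A *control* is a piecewise constant function $v:[0,\infty)\to U(d)$ with finitely many jumps in each bounded interval. Given a unitary propagator $U(t,s)$, such as $e^{-i(t-s)H}$, let $U_v$ be the propagator that equals $vU(t,s)v^*$ whenever $v$ is constant on $(s,t)$. Let $\Phi^v_t$ be the reduced channel of $U_v(t,0)$.

The control is *$\Delta$-balanced* if
$$\int_{k\Delta}^{(k+1)\Delta}v(r)Xv(r)^*\,dr=0\qquad(k=0,1,\dots,\ \operatorname{tr}X=0).$$
It is *symmetric* if, in addition, it is symmetric about the midpoint of each of these intervals. Put
$$\varepsilon(\Delta,T)=\sup\big\{\|\Phi^v_{m\Delta}-\mathrm{id}\|_\diamond:\ v\text{ is }\Delta\text{-balanced},\ m\in\mathbb N,\ m\Delta\le T\big\}.$$
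The dilation is *decouplable* if $\varepsilon(\Delta,T)\to0$ as $\Delta\to0$ for every finite $T$.

The protocol in [1] repeats a decoupling cycle of length $q$, using $n$ equally spaced pulses in time $t$. This control is balanced with $\Delta=qt/n$, so the error $E_n$ of [1] is at most $\varepsilon(qt/n,t)$.

### 1.2 Previous results

* Burgarth, Facchi and Hillier [1, Theorem 4.4, Corollary 4.5] construct, for every analytic curve, an autonomous dilation with $E_n=O(n^{-1/2})$ at fixed $t$. The bound is $O(n^{-1})$ if $\dot\Phi_0$ is Hamiltonian. Their state is not normal, even for semigroups. They ask about non-analytic curves in Remark 4.7(iv).
* Every semigroup has a normal dilation [5, 6]. However, the Hudson–Parthasarathy dilation of a dissipative semigroup cannot be decoupled (Gough and Nurdin [4]), and neither can the Friedrichs–Lee dilation of amplitude damping [3].
* Decouplable normal dilations of dissipative semigroups were, to my knowledge, known only in special cases of dephasing type, such as the shallow pocket model [2, 3, 4].
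* Exact dilations by time-dependent Hamiltonians are known for analytic curves (Dive, Mintert and Burgarth [7]). Approximate ones are known for Lipschitz curves (vom Ende [8]). Both use finite-dimensional environments. See [9] for a recent account.

### 1.3 New results

Write $\mathrm{Ad}_X=X(\cdot)X^*$. Call a semigroup *dissipative* if it is not of the form $\mathrm{Ad}_{\exp(-itH_0)}$.

**Theorem A.** *Every dissipative quantum dynamical semigroup on $M_d$ has an autonomous dilation in which $\omega$ is a vector state and*
$$\varepsilon(\Delta,\infty)\le C\,\Delta\log(1/\Delta)\qquad(0<\Delta\le\tfrac12).$$
*For symmetric controls the bound is $C\Delta$. The constant depends only on the semigroup.*

One dilation thus serves all decoupling sets, all cycles and all total times. The theorem also holds for the non-Markovian curves described in Section 3.1.

For a non-dissipative semigroup, the trivial environment gives $E_n=O(1/n)$. Hence every semigroup, including amplitude damping, has a normal dilation with $E_n=O(n^{-1}\log n)$.

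**Theorem B.** *(i) Every locally absolutely continuous curve has a decouplable autonomous dilation.*

*(ii) Every analytic curve has one with $\varepsilon(\Delta,T)\le C_T\,\Delta\log(1/\Delta)$ for all $T<\infty$ and $0<\Delta\le\frac12$.*

**Proposition C.** *For $d=2$:*

1. *Some analytic curve has no normal autonomous dilation. Singular states are therefore unavoidable in Theorem B.*
2. *Some curve of bounded variation, Hölder continuous of every order less than $1$, has no decouplable autonomous dilation.*
3. *For some Hamiltonian semigroup and some cycle, every autonomous dilation has error of exact order $1/n$. No bound valid for all semigroups can be $o(1/n)$.*

I do not determine whether the logarithm is necessary, nor the best rate for an individual dissipative semigroup.

### 1.4 Conventions

Inner products are antilinear in the first argument. For maps on $M_d$, $\Psi_1\ge\Psi_2$ means that the difference is completely positive. For $X\in M_d$ and $\eta\in\mathcal E$, $X\otimes\eta$ denotes the map $\psi\mapsto X\psi\otimes\eta$.

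If a completely positive map has Choi matrix $FF^*$ with $F\in M_{d^2}$, then the columns of $F$, read as $d\times d$ matrices, are Kraus operators for it. Stacking them gives a Stinespring operator $\mathrm{St}(F):\mathcal S\to\mathcal S\otimes\mathbb C^{d^2}$, which is linear in $F$.

Throughout, $w(t)=e^{-t/4}$. Constants $C$ do not depend on $\Delta$ or on the control.

## 2. Two lemmas

The first lemma needs only one approximate product solution whose defect is traceless on the system.

**Lemma 1.** *Let $U$ be a strongly continuous unitary propagator on $\mathcal S\otimes\mathcal E$, and let $0<T\le\infty$. Let $\Omega_t$ be unit vectors and put $J_t=1\otimes\Omega_t$. Let $K_t=\sum_\alpha X_\alpha\otimes\eta^\alpha_t$ be a finite sum, with $\operatorname{tr}X_\alpha=0$ and $\eta^\alpha$ of class $C^1$ for $t>0$. Assume the following for times up to $T$.*

* *(a) $U(t,s)J_s-J_t=\int_s^tU(t,r)K_r\,dr$ for $0\le s\le t$.*
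* *(b) $\|\eta^\alpha_t\|\le Ct^{-1/2}w(t)$ and $\|\dot\eta^\alpha_t\|\le Ct^{-3/2}w(t)$.*
* *(c) $t\mapsto J_t^*K_t$ has finite total variation on $(0,T)$.*
* *(d) For all controls, all $\Delta\le\frac12$ and $0<t\le r\le s\le t+\Delta$,*
$$\|(U_v(s,r)-1)(1\otimes\eta^\alpha_t)\|\le C\big(\Delta t^{-3/2}+\Delta^{1/2}\big)w(t).$$

*Then, with initial environment vector $\Omega_0$, we have $\varepsilon(\Delta,T)\le C\Delta\log(1/\Delta)$ for $\Delta\le\frac12$. For symmetric controls the bound is $C\Delta$.*

*Proof.* Fix a balanced control and put $K^v_r=v(r)K_rv(r)^*$. Since $vJ_tv^*=J_t$, conjugating (a) on each interval of constancy and concatenating gives
$$U_v(t,s)J_s-J_t=\int_s^tU_v(t,r)K^v_r\,dr.\tag{1}$$
Let $t_k=k\Delta$ and $I_k=[t_k,t_{k+1}]$, and fix $m$ with $t_m\le T$. For $0\le k<m$ set
$$e_k=U_v(t_{k+1},t_k)J_{t_k}-J_{t_{k+1}},\qquad \kappa_k=\int_{I_k}\|K_r\|\,dr.$$
By (b), $\kappa_0\le C\sqrt\Delta$ and $\kappa_k\le C\sqrt{\Delta/k}\,w(t_k)$ for $k\ge1$. Hence
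$$\sum_k\kappa_k^2\le C\Delta\log(1/\Delta).\tag{2}$$

For $k\ge1$ and $r\in I_k$ put $\hat K_r=v(r)K_{t_k}v(r)^*$. Then $\int_{I_k}\hat K_r\,dr=0$. By (b) and (d), for $r\le s$ in $I_k$,
$$\|U_v(s,r)K^v_r-\hat K_r\|\le\beta_k:=C\big(\Delta t_k^{-3/2}+\Delta^{1/2}\big)w(t_k).\tag{3}$$
So $\|e_k\|\le\Delta\beta_k$, and $\sum_{k\ge1}\Delta\beta_k\le C\sqrt\Delta$. Together with $\|e_0\|\le\kappa_0$, this gives $\sigma:=\sum_k\|e_k\|\le C\sqrt\Delta$.

Let $M=J_{t_m}^*U_v(t_m,0)J_0$. Telescoping gives
$$M-1=\sum_kJ_{t_m}^*U_v(t_m,t_{k+1})e_k,\qquad \|J_{t_m}^*U_v(t_m,t_{k+1})-J_{t_{k+1}}^*\|\le\sigma.$$
Therefore
$$\|M-1\|\le\sigma^2+\sum_k\|J_{t_{k+1}}^*e_k\|.$$
By (1), $J_t^*U_v(t,r)=J_r^*-\int_r^t(K^v_s)^*U_v(s,r)\,ds$. Thus
$$J_{t_{k+1}}^*e_k=\int_{I_k}v(r)J_r^*K_rv(r)^*\,dr-\iint_{r<s,\ r,s\in I_k}(K^v_s)^*U_v(s,r)K^v_r\,dr\,ds.\tag{4}$$
The matrix $J_r^*K_r$ is traceless, so the first term is bounded by $\Delta$ times its oscillation on $I_k$. By (c), these terms sum to $O(\Delta)$. The second term is bounded by $\kappa_k^2$. Now (2) gives $\|M-1\|\le C\Delta\log(1/\Delta)$.

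For a symmetric control we use the familiar second-order cancellation [12]. For $k\ge1$, replace the integrand of the double integral in (4) by $\hat K_s^*\hat K_r$. By (3) and (b), the total cost is at most $C\sum_k\Delta^{3/2}\beta_k\le C\Delta$. By symmetry, the new integrals over $r<s$ and over $r>s$ are equal. Their sum is $(\int\hat K)^*(\int\hat K)=0$. Since $\kappa_0^2\le C\Delta$, we get $\|M-1\|\le C\Delta$.

Finally, $\Phi^v_{t_m}=\mathrm{Ad}_M+\Psi$, where $\Psi$ is completely positive and $\|\Psi\|_\diamond=\|1-M^*M\|$. Hence $\|\Phi^v_{t_m}-\mathrm{id}\|_\diamond\le4\|M-1\|$. ∎

**Lemma 2.** *Let $H$ be self-adjoint. Let $\xi$ be a continuous and $y$ a locally integrable vector function on $[0,\infty)$. Suppose that for all $\theta\in C_c^\infty(0,\infty)$ we have $\int\theta\xi\in\operatorname{dom}H$ and*
$$-iH\int\theta\xi=-\int\theta'\xi+\int\theta y.$$
*Then $e^{-i(t-s)H}\xi(s)-\xi(t)=\int_s^te^{-i(t-r)H}y(r)\,dr$ for $0\le s\le t$.*

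*Proof.* Put $\xi_\theta(r)=\int\theta(u)\xi(r+u)\,du$, and define $y_\theta$ likewise. Then $-iH\xi_\theta=\dot\xi_\theta+y_\theta$. Differentiating $e^{-i(t-r)H}\xi_\theta(r)$ in $r$ proves the formula for $\xi_\theta,y_\theta$. Now let $\theta$ run through an approximate identity. ∎

## 3. Proof of Theorem A

We prescribe the Hamiltonian on three independent families of vectors. The first produces the reduced dynamics. It comes from a first-jump decomposition, as in [5] and in the Friedrichs–Lee model, with the age of the emitted excitation serving as a clock in the sense of Howland [10]. The second family contains the approximate product solution required by Lemma 1. The third makes its defect regular enough for (d). Any self-adjoint extension then works.

### 3.1 The hypothesis that is used

**Condition (R).** The curve is locally absolutely continuous, and for some $G\in M_d$ the maps
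$$\Theta_t(\rho)=\dot\Phi_t(\rho)-\Phi_t(G\rho+\rho G^*)$$
are completely positive for almost every $t$. Moreover, $\Theta_t\ge\mathrm{Ad}_{P(t)}+\mathrm{Ad}_{Q(t)}$ for almost every small $t$, where $P,Q$ are smooth matrix functions, $P(0)$ is a nonzero scalar, and $Q(0)$ is not a scalar.

We prove the conclusion of Theorem A for every curve satisfying (R).

*Dissipative semigroups satisfy (R).* Write the generator in Lindblad form,
$$\rho\mapsto G_0\rho+\rho G_0^*+\sum_jL_j\rho L_j^*.$$
Some $L_j$, say $L_1$, is not scalar. With $G=G_0-\frac12$ we have $\Theta_t=\Phi_t\circ(\mathrm{id}+\sum_j\mathrm{Ad}_{L_j})$. The Dyson series gives $\Phi_t\ge\mathrm{Ad}_{\exp(tG_0)}$. So we can take $P(t)=e^{tG_0}$ and $Q(t)=e^{tG_0}L_1$.

*Nondegenerate $C^1$ curves on finite intervals also satisfy (R).* Let $d\ge2$, and let $\Phi$ be $C^1$ on $[0,T]$ and constant afterwards. Assume that its Choi matrix is invertible for $t>0$, and that $\dot\Phi_0$ has the above form with $1,L_1,L_2,\dots$ spanning $M_d$. Take $G=G_0-\gamma/2$. For $\gamma=1$, the Choi matrix of $\Theta_t$ is positive definite on some $[0,\delta]$. Increasing $\gamma$ adds a positive multiple of $\Phi_t$, so for large $\gamma$ it is positive definite on $[\delta,\infty)$ too. Small constant $P,Q$ then work.

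*Normalisation.* Rescale time and multiply $P,Q$ by a constant. This affects only the constant in the theorem. We may then assume that on $[0,1]$ the functions $P,Q$ are smooth, $P(x)$ is invertible, $Q(x)\notin\mathbb CP(x)$, and
$$2\,\mathrm{Ad}_{P(x)}+\mathrm{Ad}_{Q(x)}\le\tfrac12\Theta_x\quad\text{almost everywhere}.$$
Set $P=Q=0$ for $x>1$.

Put $\Gamma=-G-G^*$. Trace preservation gives $\operatorname{tr}\Theta_x(\rho)=\operatorname{tr}(\Gamma\rho)$, so $\Gamma$ is positive definite. Let $R(x)$ be the Stinespring operator obtained from the positive square root of the Choi matrix of $\Theta_x-2\mathrm{Ad}_{P(x)}-\mathrm{Ad}_{Q(x)}$. It is measurable in $x$, and almost everywhere
$$\tfrac12\Gamma\le R(x)^*R(x)\le\Gamma.\tag{5}$$

### 3.2 Matrix coefficients

Choose $z\in\mathbb C$ so that
$$D:=\tfrac12-G^*-zP(0)^*$$
is traceless. Put $N=D+D^*$ and $W(x)=\binom{P(x)}{Q(x)}:\mathcal S\to\mathcal S\otimes\mathbb C^2$.

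For $x\in[0,1]$, the map $(Y,Y')\mapsto P(x)^*Y+Q(x)^*Y'$, from pairs of *traceless* matrices to $M_d$, is onto. Indeed, if $X$ is orthogonal to its range, then $P(x)X$ and $Q(x)X$ are scalars. If $X\ne0$, then $X$ is a nonzero multiple of $P(x)^{-1}$, so $Q(x)\in\mathbb CP(x)$, which is excluded.

A smooth family of surjections $L$ has the smooth right inverse $L^*(LL^*)^{-1}$. Hence there are smooth functions $Y_i(x):\mathcal S\to\mathcal S\otimes\mathbb C^2$, each with both components traceless, such that on $[0,1]$
$$W^*Y_1=-(P')^*,\qquad W^*Y_2=-P^*,\qquad W^*Y_3=-P^*N.\tag{6}$$
Extend them smoothly to $[0,\infty)$ with compact support.

### 3.3 Scalar operators

Write $L^2$, $H^1$, $H^1_0$ for the usual spaces on $(0,\infty)$. Scalar operators act componentwise on vector-valued functions. For $\phi\in C_c^\infty(0,\infty)$ define
$$(M_\phi g)(x)=\int_0^\infty\phi(\mu)g(\mu x)\,d\mu.$$
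Then $\|M_\phi\|\le\int|\phi(\mu)|\mu^{-1/2}d\mu$ on $L^2$, and $M_\phi^*=M_{\tilde\phi}$ with $\tilde\phi(\mu)=\mu^{-1}\overline{\phi(1/\mu)}$. For $g\in H^1$,
$$(M_\phi g)'=M_{\mu\phi}\,g',\qquad (M_\phi g)(0)=g(0)\int\phi.$$

Fix the following three functions.

* $\phi\in C_c^\infty(1,\infty)$ has $\int\phi=z$ and $\|M_\phi\|\le1$. To achieve this, translate a fixed bump far to the right.
* $\zeta\in C_c^\infty(0,\infty)$ is real, with $\zeta(\mu)=\zeta(1/\mu)$ and $\int\zeta(\mu)\,d\mu/\mu=1$.
* $\chi$ is smooth, satisfies $0\le\chi\le1$, equals $1$ near $0$, and has compact support in $[0,1)$.

Define
$$Bg=M_\phi(\chi g),\qquad \Lambda g=\chi\,M_\zeta\big((\chi g)'\big),$$
$$S_0=\Lambda,\qquad S_1=B,\qquad S_2g=(Bg)'-Bg',\qquad S_3=B\Lambda.$$
Then $B$ is a contraction on $L^2$, and $(Bg)(0)=zg(0)$ for $g\in H^1$. Each $S_i:H^1\to L^2$ is bounded, and $S_ig$ vanishes on a neighbourhood of $[1,\infty)$.

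Since $M_\zeta^*=M_{\zeta/\mu}$, integration by parts gives
$$\langle h,M_\zeta g'\rangle=-\overline{h(0)}g(0)-\langle M_\zeta h',g\rangle.$$
Applying this to $\chi h$ and $\chi g$, we obtain
$$\langle h,\Lambda g\rangle+\langle\Lambda h,g\rangle=-\overline{h(0)}g(0)\qquad(g,h\in H^1).\tag{7}$$
Thus $\Lambda$ has the same boundary form as $d/dx$. Unlike $d/dx$, it maps a step function into $L^2$.

Each $S_i$ is a sum of products of cutoffs, operators $M_\bullet$, and at most one derivative. The adjoints of the cutoffs and of the $M_\bullet$ are bounded on $H^1_0$. One integration by parts therefore gives
$$|\langle S_ig,h\rangle|\le C\|g\|_{L^2}\|h\|_{H^1}\qquad(g\in H^1,\ h\in H^1_0).\tag{8}$$

Call a family $(\eta_t)_{t>0}$ in $H^1$ *regular* if it is $C^1$ in $t$ as an $L^2$-valued function and
$$t^{1/2}\|\eta_t\|+t^{3/2}\big(\|\eta_t\|_{H^1}+\|\dot\eta_t\|\big)+|\eta_t(0)|\le Cw(t).$$
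Regularity is preserved by sums, by the operators $M_\bullet$, and by multiplication by functions in $C_c^\infty[0,\infty)$.

Let
$$g_t(x)=e^{(x-t)/2}\,\mathbf 1_{[0,t]}(x).$$
As distributions on $x>0$, we have $g_t'=-\dot g_t=\frac12g_t-\delta_t$. Define $S_ig_t$ by the formulas above, using $(M_\phi\delta_t)(x)=x^{-1}\phi(t/x)$.

**Lemma 3.** *The families $S_ig_t$, $0\le i\le3$, are regular. For $\theta\in C_c^\infty(0,\infty)$, the function $g^\theta=\int\theta(t)g_t\,dt$ lies in $H^1$, and $S_ig^\theta=\int\theta(t)S_ig_t\,dt$.*

*Proof.* By the closure properties, it suffices to treat the families
$$\text{(I)}\quad\chi_0(t)M_{\phi_0}\delta_t,\qquad\qquad\text{(II)}\quad M_{\phi_0}(\chi_0g_t),$$
where $\chi_0\in C_c^\infty[0,\infty)$ and $\phi_0\in C_c^\infty(0,\infty)$.

A family of type (I) equals $\chi_0(t)t^{-1}k(x/t)$ with $k\in C_c^\infty(0,\infty)$. It is regular by scaling.

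A family of type (II) has norm at most $Ce^{-t/2}$ and boundary value $\chi_0(0)e^{-t/2}\int\phi_0$. Its derivatives in $x$ and in $t$ are linear combinations of families of types (I) and (II). They are therefore continuous in $L^2$, with norms at most $C(1+t^{-1/2})e^{-t/2}$. So type (II) is regular.

Finally, $g^\theta$ is smooth with bounded support and $(g^\theta)'=\frac12g^\theta-\theta$. The last assertion follows from Fubini's theorem and the identity $M_{\phi_0}h=\int h(t)M_{\phi_0}\delta_t\,dt$ for $h\in C_c^\infty(0,\infty)$. ∎

### 3.4 The Hamiltonian

Let $\mathcal E_0=\mathbb C\Omega\oplus\mathcal E_1\oplus\mathcal E_2\oplus\mathcal E_3$, where $\|\Omega\|=1$ and
$$\mathcal E_1=L^2,\qquad\mathcal E_2=L^2((0,1);\mathbb C^2),\qquad\mathcal E_3=L^2\oplus(L^2\otimes\mathbb C^{d^2}).$$
Write vectors of $\mathcal S\otimes\mathcal E_0$ as $(\psi;\xi_1,\xi_2,\xi_3)$. For $f\in\mathcal S\otimes L^2$ put
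$$\mathcal Rf=\big(B^*Pf,\ \ Wf,\ \ (1-BB^*)^{1/2}Pf\oplus Rf\big).$$
The map $h\mapsto(B^*h,(1-BB^*)^{1/2}h)$ is an isometry acting only on the environment. Hence
$$\operatorname{tr}_{\mathcal E_0}|\mathcal Rf\rangle\langle\mathcal Rf|=\int_0^\infty\Theta_x\big(|f(x)\rangle\langle f(x)|\big)\,dx,\qquad\mathcal R^*\mathcal R=\Gamma.\tag{9}$$

For $f,g\in\mathcal S\otimes H^1$ and $h\in H^1_0((0,1);\mathcal S\otimes\mathbb C^2)$ define
$$\mathbf a(f)=(f(0);\mathcal Rf),\qquad\mathbf b(g)=(g(0);g,0,0),\qquad\mathbf c(h)=(0;0,h,0).$$
Let $\mathcal D$ be the span of these vectors. By (5), the last component of their sum controls $f$. The other components then control $g$ and $h$:
$$\|f\|_{L^2}+\|g\|_{L^2}+\|h\|_{L^2}\le C\|\mathbf a(f)+\mathbf b(g)+\mathbf c(h)\|.\tag{10}$$
In particular, the sum is direct.

Put $Eg=\sum_{i=1}^3Y_iS_ig$, and define
$$A\mathbf a(f)=\big(Gf(0);\,-\mathcal Rf'\big),$$
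$$A\mathbf b(g)=\big((D-\tfrac12)g(0);\ -g'+N\Lambda g,\ Eg,\ 0\big).$$

We check that $A$ is skew-symmetric on the span of these two families. By (9),
$$2\operatorname{Re}\langle\mathbf a(f),A\mathbf a(f)\rangle=-\langle f(0),\Gamma f(0)\rangle-2\operatorname{Re}\langle f,\Gamma f'\rangle=0.$$
By (7),
$$2\operatorname{Re}\langle\mathbf b(g),A\mathbf b(g)\rangle=\langle g(0),(N-1)g(0)\rangle+\|g(0)\|^2-\langle g(0),Ng(0)\rangle=0.$$
For the mixed terms, note that $P^*Bg$ is in $H^1$ because $Bg$ has compact support in $[0,1)$. Integrating by parts,
$$\langle A\mathbf a(f),\mathbf b(g)\rangle=\langle f(0),(G^*+zP(0)^*)g(0)\rangle+\langle f,(P^*Bg)'\rangle.$$
On the other hand,
$$\langle\mathbf a(f),A\mathbf b(g)\rangle=\langle f(0),(D-\tfrac12)g(0)\rangle+\langle f,\,-P^*Bg'+P^*NB\Lambda g+W^*Eg\rangle.$$
In the sum of these two expressions, the boundary terms cancel by the definition of $D$. The other terms cancel because (6) gives
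$$W^*Eg=-(P^*Bg)'+P^*Bg'-P^*NB\Lambda g.$$

Next we define $A$ on the third family. For $y=\mathbf a(f)+\mathbf b(g)$, with $h$ extended by zero,
$$\langle Ay,\mathbf c(h)\rangle=\langle f,(W^*h)'\rangle+\sum_{i=1}^3\langle S_ig,Y_i^*h\rangle.$$
By (8) and (10), its modulus is at most $C\|h\|_{H^1}\|y+\mathbf c(h_1)\|$ for every $h_1$. The Riesz theorem gives a unique vector $A\mathbf c(h)\in\overline{\mathcal D}$ such that
$$\langle y+\mathbf c(h_1),A\mathbf c(h)\rangle=-\langle Ay,\mathbf c(h)\rangle\qquad\text{for all }y,h_1.$$
Now $A$ is linear and skew-symmetric on all of $\mathcal D$, and
$$\|A\mathbf b(g)\|\le C\|g\|_{H^1},\qquad\|A\mathbf c(h)\|\le C\|h\|_{H^1}.\tag{11}$$

Taking $g$ with $g(0)=\psi$ and small $L^2$ norm shows that $\psi\otimes\Omega\in\overline{\mathcal D}$. Consequently $\overline{\mathcal D}$ contains $(0;g,h,0)$ and $(0;\mathcal Rf)$ for all square-integrable $f,g,h$. Thus $A\mathcal D\subset\overline{\mathcal D}$. Setting $A=0$ on $\mathcal D^\perp$ gives a densely defined skew-symmetric operator on $\mathcal S\otimes\mathcal E_0$.

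Let $\mathcal E=\mathcal E_0\oplus\mathcal E_0$. The symmetric operator $iA\oplus(-iA)$ on $\mathcal S\otimes\mathcal E$ has equal deficiency indices. By von Neumann's theorem it has a self-adjoint extension $H$. Identify $\mathcal E_0$ with the first summand, so that $-iH$ extends $A$. The environment state is the unit vector $\Omega$.

### 3.5 The reduced dynamics

Fix $\psi\in\mathcal S$ and put
$$f_t(x)=e^{(t-x)G}\psi\,\mathbf 1_{[0,t]}(x),\qquad\xi(t)=(e^{tG}\psi;\mathcal Rf_t).$$
For $\theta\in C_c^\infty(0,\infty)$ let
$$f^\theta(x)=\int\theta(t)f_t(x)\,dt=\int_0^\infty\theta(x+u)e^{uG}\psi\,du.$$
Then $\int\theta\xi=\mathbf a(f^\theta)$. Also $(f^\theta)'=f^{\theta'}$ and $f^{\theta'}(0)=-Gf^\theta(0)$. Hence $A\mathbf a(f^\theta)=-\mathbf a(f^{\theta'})$.

Lemma 2 with $y=0$ gives $e^{-itH}(\psi\otimes\Omega)=\xi(t)$. By (9), with $\rho=|\psi\rangle\langle\psi|$, the reduced state is
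$$e^{tG}\rho e^{tG^*}+\int_0^t\Theta_x\big(e^{(t-x)G}\rho e^{(t-x)G^*}\big)\,dx.$$
The integrand is the $x$-derivative of $\Phi_x(e^{(t-x)G}\rho e^{(t-x)G^*})$. So the reduced state is exactly $\Phi_t(\rho)$.

### 3.6 Decoupling

We verify the hypotheses of Lemma 1 with $T=\infty$, $U(t,s)=e^{-i(t-s)H}$, and
$$\Omega_t=(e^{-t/2};g_t,0,0),$$
$$K_t\psi=\Big(e^{-t/2}D\psi;\ (\Lambda g_t)N\psi,\ \sum_{i=1}^3(S_ig_t)Y_i\psi,\ 0\Big).$$
Here $\|\Omega_t\|=1$ and $\Omega_0=\Omega$.

The matrices $D$, $N$ and the components of the $Y_i(x)$ are traceless. Expanding them in a basis $(X_\alpha)$ of traceless matrices gives $K_t=\sum X_\alpha\otimes\eta^\alpha_t$. By Lemma 3, each $\eta_t^\alpha$ is the sum of a multiple of $e^{-t/2}\Omega$ and regular families in $\mathcal E_1$ and $\mathcal E_2$ that vanish at $x=1$. This proves **(b)**.

**(a)** We have $\int\theta(t)\,\psi\otimes\Omega_t\,dt=\mathbf b(g^\theta\psi)$, with $(g^\theta)'=g^{\theta'}$ and $g^{\theta'}(0)=\frac12g^\theta(0)$. By Lemma 3 and the definition of $A$,
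$$A\mathbf b(g^\theta\psi)=-\mathbf b(g^{\theta'}\psi)+\int\theta(t)K_t\psi\,dt.$$
Now apply Lemma 2.

**(c)** Apply (7) with $g=h=g^\theta$, where $\theta$ runs through a real approximate identity at $t>0$. The functions $g_t$ and $\Lambda g_t$ are real and $L^2$-continuous in $t$. Hence $\langle g_t,\Lambda g_t\rangle=-e^{-t}/2$, and
$$J_t^*K_t=e^{-t}(D-N/2).$$
This has finite total variation.

**(d)** For $\eta\in\mathcal E$, let $[\eta]$ be the supremum of $\|(U_v(s,r)-1)(1\otimes\eta)\|$ over all controls and all $0\le s-r\le\Delta$. This is a seminorm with $[\eta]\le2\|\eta\|$.

If $\mathcal S\otimes\eta\subset\mathcal D$, telescoping over the intervals on which $v$ is constant gives $[\eta]\le\Delta\|A(1\otimes\eta)\|$. By (11), $[\eta]\le C\Delta\|\eta\|_{H^1}$ for $H^1_0$ functions in $\mathcal E_1$ or $\mathcal E_2$.

Let $p(x)=\max(1-x/\Delta,0)$, so that $\|p\|\le\sqrt\Delta$ and $\|p\|_{H^1}\le2/\sqrt\Delta$. For an $H^1$ function $\eta$ in $\mathcal E_1$ or $\mathcal E_2$ with $\eta(1)=0$, subtracting $\eta(0)p$ gives
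$$[\eta]\le C\big(\Delta\|\eta\|_{H^1}+\sqrt\Delta\,|\eta(0)|\big).$$
Likewise, $\psi\otimes\Omega=\mathbf b(p\psi)-(0;p\psi,0,0)$ gives $[\Omega]\le C\sqrt\Delta$. These two bounds and regularity prove (d).

Theorem A now follows from Lemma 1. ∎

## 4. Proof of Theorem B

### 4.1 Removing the time dependence

This step is the clock construction of [1, 10]. Let $U(t,s)$ be a strongly continuous unitary propagator on $\mathcal S\otimes\mathcal F$, with $\mathcal F$ separable, and let $\Omega\in\mathcal F$ be a unit vector. Extend $U$ to negative times by $U(t,0)=1$ for $t<0$. On $L^2(\mathbb R;\mathcal S\otimes\mathcal F)$ put
$$(\hat U(t)\xi)(x)=U(x,x-t)\xi(x-t).$$
This unitary group is strongly continuous, since multiplication by $U(x,0)$ intertwines it with translation.

Let $\omega$ be a weak\* cluster point of the vector states of $\sqrt j\,\mathbf 1_{[0,1/j]}\otimes\Omega$ as $j\to\infty$. For any control, $\hat U_v(t,0)^*(X\otimes1)\hat U_v(t,0)$ is multiplication by a strongly continuous function of $x$. Its value at $x=0$ is $U_v(t,0)^*(X\otimes1)U_v(t,0)$.

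Hence $(\hat U,\omega)$ and $(U,\Omega)$ have the same free and controlled reduced channels. It suffices to construct $(U,\Omega)$.

### 4.2 Absolutely continuous curves

Let $\Xi(t)$ be the Choi matrix of $\Phi_t$. Its square root need not be absolutely continuous, so we split $\Xi$ into layers whose square roots are.

Let $\tau:M_{d^2}\to M_d$ be the positive linear map (a transposed partial trace) with $\mathrm{St}(F)^*\mathrm{St}(F)=\tau(FF^*)$. It satisfies $\tau(\Xi)=1$ and $\tau(1)=d\cdot1$.

**The layers.** For $\epsilon>0$ put $F_\epsilon=\Xi^2(\Xi+\epsilon)^{-1}$. Then $0\le\Xi-F_\epsilon\le\epsilon$, and
$$\frac d{dt}(\Xi-F_\epsilon)=\epsilon^2(\Xi+\epsilon)^{-1}\,\dot\Xi\,(\Xi+\epsilon)^{-1}.$$
The right side has norm at most $\|\dot\Xi\|$. As $\epsilon\to0$, it tends to the compression of $\dot\Xi(t)$ to $\ker\Xi(t)$.

That compression vanishes at every point of differentiability $t>0$, because $\langle\xi,\Xi(\cdot)\xi\rangle$ has a minimum at $t$ for $\xi\in\ker\Xi(t)$. By dominated convergence, we can choose $\frac1{2d}=\epsilon_0>\epsilon_1>\cdots\to0$ with
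$$\int_0^k\Big\|\frac d{dt}\tau(F_{\epsilon_k})\Big\|\,dt\le4^{-k}.\tag{12}$$

Put $\Sigma_k=(1-2^{-k})F_{\epsilon_k}$. For $k\ge1$ we have $\Sigma_k-\Sigma_{k-1}=\Xi^2r_k(\Xi)$, where
$$r_k(\lambda)=\frac{1-2^{-k}}{\lambda+\epsilon_k}-\frac{1-2^{1-k}}{\lambda+\epsilon_{k-1}}\ge\frac{2^{-k}}{\lambda+\epsilon_k}>0\qquad(\lambda\ge0).$$
The square root is smooth on positive definite matrices. Hence $V_k=\mathrm{St}\big(\Xi\,r_k(\Xi)^{1/2}\big)$ is locally absolutely continuous, and
$$N_k:=V_k^*V_k\ge2^{-k}\tau(F_{\epsilon_k})\ge2^{-k-1}.$$

Since $\Sigma_0=0$ and $\Sigma_k\to\Xi$, the map $V(t)=\bigoplus_kV_k(t)$ is a Stinespring isometry of $\Phi_t$, with environment $\mathcal F=\bigoplus_{k\ge1}\mathbb C^{d^2}$. All Kraus operators of the identity channel are scalar, so $V(0)=1\otimes\Omega$ for a unit vector $\Omega$.

**The generator.** Put
$$L_k=N_k^{-1}V_k^*,\qquad\varphi_k=\tfrac12\tfrac d{dt}\tau(\Sigma_k),\qquad Z_k=\dot V_k-\tfrac12L_k^*\dot N_k.$$
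Then $L_kV_k=1$, $\|L_k\|\le2^{(k+1)/2}$ and $\varphi_k-\varphi_{k-1}=\frac12\dot N_k$. Also $V_k^*Z_k$ is skew-Hermitian. Define a skew-Hermitian block tridiagonal matrix by
$$A_{kk}=Z_kL_k-L_k^*Z_k^*+L_k^*Z_k^*V_kL_k,\qquad A_{k,k+1}=-A_{k+1,k}^*=L_k^*\varphi_kL_{k+1}.$$
Its entries are locally integrable. Since $A_{kk}V_k=Z_k$,
$$\sum_lA_{kl}V_l=Z_k+L_k^*(\varphi_k-\varphi_{k-1})=\dot V_k.\tag{13}$$
By (12), $\int_0^k\|A_{k,k+1}\|\,dt\le2^{1-k}$.

**The propagator.** Let $A^{(j)}$ be obtained by deleting $A_{k,k+1}$ and $A_{k+1,k}$ for all $k\ge j$. It is a direct sum of finite-dimensional blocks, so it generates a strongly continuous unitary propagator $U^{(j)}$.

For $j\ge T$, Duhamel's formula gives $\|U_v^{(j+1)}-U_v^{(j)}\|\le2^{1-j}$ on $[0,T]^2$, for every control. Thus $U^{(j)}$ converges in norm, locally uniformly, to a strongly continuous unitary propagator $U$, and
$$\|U_v-U_v^{(j)}\|\le2^{2-j}\quad\text{on }[0,T]^2.\tag{14}$$
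Let $\Pi_j$ project onto the first $j$ summands of $\mathcal F$. By (13) and Duhamel's formula,
$$\|\Pi_jV(t)-U^{(j)}(t,0)\Pi_jV(0)\|\le2^{1-j}\qquad(t\le j).$$
Hence $U(t,0)V(0)=V(t)$, so $(U,\Omega)$ dilates $\Phi$ exactly.

**Decoupling.** Fix $T$. Replace $U$ by $U^{(j)}$ and $\Omega$ by $\Pi_j\Omega/\|\Pi_j\Omega\|$. By (14), for large $j$ this changes all controlled channels on $[0,T]$ by an arbitrarily small amount, uniformly in the control.

The resulting system is finite-dimensional with an integrable generator. Approximate that generator in $L^1(0,T)$ by a skew-Hermitian $C^1$ function $a$. This again changes the channels by an arbitrarily small amount, uniformly in the control.

Put $\bar a=d^{-1}\operatorname{tr}_{\mathcal S}a$. For the generator $a$ and any balanced control, the Dyson expansion gives
$$U_v((k+1)\Delta,k\Delta)=1\otimes e^{\Delta\bar a(k\Delta)}+O(\Delta^2).$$
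So the approximating system has error $O(\Delta)$ on $[0,T]$. Letting first $\Delta\to0$ and then the approximation errors tend to zero proves (i). ∎

### 4.3 Analytic curves

We use analytic diagonalisation of the Choi matrix as in [7, 1], but in the variable $s=\sqrt t$.

Rellich's theorem [11, §II.6] says that a real-analytic Hermitian matrix function on $\mathbb R$ has analytic eigenvalues and an analytic orthonormal eigenbasis. Apply it to $\Xi(s^2)$. Each eigenvalue is nonnegative, so it either vanishes identically or has only zeros of even order. It therefore has a real-analytic square root.

We obtain a Stinespring isometry $V(s)$ of $\Phi_{s^2}$, analytic on $\mathbb R$, with $V(0)=1\otimes\Omega$. The matrix
$$a=V'V^*-VV'^*+VV'^*VV^*$$
is analytic and skew-Hermitian, and $aV=V'$. So the propagator $U$ generated by $a(\sqrt t)/(2\sqrt t)$ dilates $\Phi$.

Let $\bar a=d^{-1}\operatorname{tr}_{\mathcal S}a$, and solve $\xi'=\bar a\xi$ with $\xi(0)=\Omega$. Put
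$$\Omega_t=\xi(\sqrt t),\qquad k=(a-1\otimes\bar a)(1\otimes\xi),\qquad K_t=\frac{k(\sqrt t)}{2\sqrt t}.$$
We check Lemma 1 for finite $T$. Condition (a) is Duhamel's formula, and (b) follows from the analyticity of $k$. Condition (d) follows from (b) and the bound $\|U_v(s,r)-1\|\le C_T\Delta t^{-1/2}$.

For (c), let $X=V(0)^*V'(0)$, which is skew-Hermitian. For all $\rho$,
$$0=\frac d{ds}\Phi_{s^2}(\rho)\Big|_{s=0}=[X,\rho],$$
so $X$ is scalar. Its traceless part is $(1\otimes\Omega)^*k(0)$, which therefore vanishes. Hence $J_t^*K_t$ is analytic in $\sqrt t$, including at $0$, and has finite variation on $(0,T)$. Lemma 1 proves (ii). ∎

## 5. Proof of Proposition C

Let $\Phi_t=\mathrm{Ad}_{u_t}$ with $u_t$ unitary and $u_0=1$, and consider any autonomous dilation. Let $(\pi,\Omega)$ be the GNS representation of $\omega$, and put $\tilde U(t)=(\mathrm{id}\otimes\pi)(e^{-itH})$.

All Kraus operators of $\Phi_t$ are multiples of $u_t$. So $\tilde U(t)(1\otimes\Omega)=u_t\otimes\Omega_t$ for some unit vectors $\Omega_t$, and
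$$\tilde U(t-s)(1\otimes\Omega_s)=u_tu_s^*\otimes\Omega_t.$$
Consequently the controlled channels are those of the system propagator $u_tu_s^*$, whatever the dilation.

**(1)** This argument is in the spirit of the no-programming theorem [13]. For all $s,h\ge0$,
$$(\mathrm{id}\otimes\omega)(e^{-ihH})=\langle\Omega_s,\Omega_{s+h}\rangle\,u_s^*u_{s+h}.$$
Take $u_t=e^{-it^2\sigma_z}$. For fixed $h>0$, the matrices $u_s^*u_{s+h}$ are not all proportional to one another. So the left side vanishes for every $h>0$. For normal $\omega$ it would tend to $1$ as $h\to0$.

**(2)** Let $f$ be the distribution function of $\sum_{l\ge1}b_l2^{-l}$, where $b_l=0$ if $l$ is a square and the other $b_l$ are independent fair bits. A dyadic interval of length $2^{-l}$ has mass at most $2^{-l+\sqrt l}$. So $f$ is monotone and Hölder continuous of every order less than $1$.

Take $u_t=e^{-if(t)\sigma_z}$. Repeat the cycle $(1,\sigma_x,\sigma_z,\sigma_y)$ with $n=2^{j^2}$ steps in $[0,1]$, where $j\ge2$. On even-numbered steps $f$ is constant. On odd-numbered steps the control commutes with $\sigma_z$. The controlled propagator at time $1$ is therefore $e^{-i\sigma_z}$ for every $j$, and the error does not tend to zero.

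**(3)** Take $u_t=e^{-it(\sigma_x+\sigma_z)}$ and the cycle $(1,\sigma_x,\sigma_y,\sigma_z)$, with $n$ steps in $[0,1]$. Put $h_\pm=\sigma_x\pm\sigma_z$. One cycle gives
$$e^{ih_-/n}e^{ih_+/n}e^{-ih_-/n}e^{-ih_+/n}=\exp\big(4i\sigma_y/n^2+O(n^{-3})\big).$$
After $n/4$ cycles the propagator is $\exp\big(i\sigma_y/n+O(n^{-2})\big)$. The error has exact order $1/n$. ∎

## References

1. D. Burgarth, P. Facchi, R. Hillier, *Control of quantum noise: on the role of dilations*, Ann. Henri Poincaré 24 (2023), 325–347; arXiv:2010.00279.
2. C. Arenz, R. Hillier, M. Fraas, D. Burgarth, *Distinguishing decoherence from alternative quantum theories by dynamical decoupling*, arXiv:1405.7644.
3. C. Arenz, D. Burgarth, P. Facchi, R. Hillier, *Dynamical decoupling of unbounded Hamiltonians*, arXiv:1704.06143.
4. J. E. Gough, H. I. Nurdin, *Can quantum Markov evolutions ever be dynamically decoupled?*, arXiv:1710.11133.
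5. E. B. Davies, *Quantum Theory of Open Systems*, Academic Press, 1976.
6. R. L. Hudson, K. R. Parthasarathy, *Quantum Ito's formula and stochastic evolutions*, Commun. Math. Phys. 93 (1984), 301–323.
7. B. Dive, F. Mintert, D. Burgarth, *Quantum simulations of dissipative dynamics: time-dependence instead of size*, arXiv:1503.01010.
8. F. vom Ende, *Finite-dimensional Stinespring curves can approximate any dynamics*, arXiv:2306.03667.
9. C. A. Mickelson, *Quantum dynamics: a dilation-based approach*, arXiv:2605.04096.
10. J. S. Howland, *Stationary scattering theory for time-dependent Hamiltonians*, Math. Ann. 207 (1974), 315–335.
11. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
12. L. Viola, E. Knill, S. Lloyd, *Dynamical decoupling of open quantum systems*, Phys. Rev. Lett. 82 (1999), 2417.
13. M. A. Nielsen, I. L. Chuang, *Programmable quantum gate arrays*, Phys. Rev. Lett. 79 (1997), 321.
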